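\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\setlist[enumerate,1]{label={\rm(}\emph{\alph*}{\rm)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand\oo{$\omega$}
\newcommand\ooCat{\omega\text{-}\mathcal{C}\mathit{at}}
\newcommand\mnCat{(m,n)\text{-}\mathcal{C}\mathit{at}}
\newcommand\St{\mathcal{S}}
\newcommand\Dn[1]{\mathrm{D}_{#1}}
\newcommand\bDn[1]{\partial\mathrm{D}_{#1}}
\newcommand\J{\mathrm{J}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hom{\operatorname{\mathsf{Hom}}}
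\newcommand\HomOpLax{\underline{\mathsf{Hom}}_{\mathrm{oplax}}}
\newcommand\HomLax{\underline{\mathsf{Hom}}_{\mathrm{lax}}}
\newcommand\op{\mathrm{op}}
\newcommand\e{\varepsilon}
\newcommand\atom[1]{\langle #1\rangle}
\newcommand\join{\star}
\newcommand\boxprod{\mathbin{\otimes'}}
\newcommand\boxjoin{\mathbin{\star'}}
\renewcommand\emptyset{\varnothing}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[A short proof that the folk model structure is monoidal]
{A short proof that the folk model structure\\
on strict $\omega$-categories is monoidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Ara and Lucas stating that the
  folk model structure on strict \oo-categories is monoidal, both for the
  Gray tensor product and for the join. For the tensor product, the point is
  that a homotopy which is constant on the boundary of a cell is a path in a
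  hom \oo-category; no calculation with cylinders or weak inverses is
  needed. The statement for the join is then a corollary. We also recover
  the extension to $(m,n)$-categories and the monoid axiom.
\end{abstract}

\maketitle

\section*{Introduction}

Lafont, M\'etayer and Worytkiewicz \cite{Folk} showed that the equivalences
of strict \oo-categories are the weak equivalences of a model structure on
the category $\ooCat$, called the \emph{folk} model structure. The same
category carries the Gray tensor product $\otimes$, which goes back to
Al-Agl and Steiner \cite{AlAglSteiner}, and the join $\join$ of Ara and
Maltsiniotis \cite{AM}. Our subject is the following result of \cite{AL}.

\begin{theorem*}[Ara--Lucas]
  The folk model structure is monoidal for $\otimes$ and for $\join$.
\end{theorem*}

For $\otimes$, the content of the theorem is that the pushout-product
\[
  i \boxprod j : Y \otimes Z \amalg_{X \otimes Z} X \otimes T
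  \to Y \otimes T
\]
of two cofibrations $i : X \to Y$ and $j : Z \to T$ is a cofibration, and
that it is trivial as soon as $i$ or $j$ is. The difficulty lies in the
second assertion.

Ara and Lucas approach it through homotopies $\J \otimes X \to Y$, where
$\J$ is a contractible cofibrant interval. They compare these homotopies
with those given by the path object of \cite{Folk}. For this they prove that
the tensor product of a weakly invertible cell with any cell is weakly
invertible, which takes several pages of calculations with composites of
cylinders \cite[Section~4]{AL}. They treat the join by running the argument
a second time, with the help of a tensorial strength, and they treat
$(m,n)$-categories by further explicit formulas for inverses of cylinders.
To our knowledge, theirs is the only proof in the literature. In related
work, Henry and Loubaton \cite{HL} construct a monoidal semi-model structure
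on \emph{marked} \oo-categories, a localization of which is Quillen
equivalent to the folk model structure.

\medskip

The proof given here uses the same homotopies but none of these
calculations. It rests on one observation. Let $X \to Y$ be a strong
deformation retract, with homotopy $h : \J \otimes Y \to Y$. The definition
of an equivalence only asks about those $n$-cells $v : x \to x'$ of $Y$
whose source and target lie in $X$. For such a cell, the restriction
$\J \otimes \Dn{n} \to Y$ of $h$ is constant on the boundary of the disk
$\Dn{n}$. It is therefore just an \oo-functor
\[ \J \to Y(x, x'), \]
and the image of a $1$-cell $0 \to 1$ of $\J$ is the weakly invertible cell
that the definition requires. So strong deformation retracts are
equivalences. The generating trivial cofibrations are strong deformation
retracts by a single lifting argument, this property survives tensoring on
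the right, and the theorem for $\otimes$ follows by two-out-of-three.

The other results are deduced from this one:
\begin{itemize}
  \item The pushout-product of $i$ and $j$ for the join is a pushout of
    $i \boxprod i_1 \boxprod j$, where $i_1$ is the inclusion
    $\bDn{1} \to \Dn{1}$. This gives the theorem for $\join$.
  \item Internal homs with values in an $(m,n)$-category are
    $(m,n)$-categories, because inverses can be lifted along fibrations.
    This gives the theorem for $(m,n)$-categories, for both products. (In
    \cite{AL}, the join is considered when $m = n$.)
\end{itemize}

\medskip

Several ingredients are borrowed. From \cite{AL} we take the
$\J$-homotopies, the use of Steiner's theory for cofibrations, the
two-out-of-three and duality arguments, and the formal part of the passage
to $(m,n)$-categories. The observation above is the analogue for
$\J$-homotopies of the fact that the ``immersions'' of \cite{Folk} are
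equivalences. That the suspension is a quotient of the Gray cylinder, which
is the case $n = 1$ of Proposition~\ref{prop:fiber}, is known
\cite[Section~B.6]{AM}; see \cite{Masuda} for weak \oo-categories. The
formula for the join in Proposition~\ref{prop:join} is a lax form of Joyal's
alternative join \cite{Joyal}, and Gepner and Heine \cite{GH} establish it
for weak \oo-categories. We prove both formulas from a single criterion for
pushouts, which is a variant of \cite[Theorem~3.8]{AM} and of Loubaton's
criterion for quasi-rigid morphisms \cite{Loubaton}. No result of \cite{AL}
is used. Besides general category theory and model category theory, we rely
only on the foundational results stated in
Theorems~\ref{thm:folk}, \ref{thm:Steiner}, \ref{thm:tensor}
and~\ref{thm:defjoin}.

\medskip

Sections~\ref{sec:folk} and~\ref{sec:Steiner} collect definitions and quoted
results. Section~\ref{sec:cof} contains the criterion for pushouts and
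settles the case of cofibrations. In Section~\ref{sec:retract} we show that
strong deformation retracts are equivalences. The theorem is proved in
Section~\ref{sec:Gray} for the tensor product and in Section~\ref{sec:join}
for the join. Section~\ref{sec:mn} is a supplement on $(m,n)$-categories and
the monoid axiom.

\section{Preliminaries on the folk model structure}\label{sec:folk}

This section fixes our notation. All \oo-categories and \oo-functors are
strict.

\begin{paragr}
  We write $\Dn{n}$ for the free \oo-category on an $n$-cell and
  $i_n : \bDn{n} \to \Dn{n}$ for the inclusion of its boundary; thus
  $\bDn{0} = \emptyset$ and $\bDn{1} = \{0, 1\}$. An $n$-cell $v$ of $Y$
  corresponds to an \oo-functor $\atom{v} : \Dn{n} \to Y$. For $n \ge 1$,
  parallel $(n-1)$-cells $x, y$ correspond to an \oo-functor
  $\atom{x, y} : \bDn{n} \to Y$. They determine a \emph{hom \oo-category}
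  $Y(x,y)$, whose $k$-cells are the $(n+k)$-cells of $Y$ with iterated
  source $x$ and iterated target $y$, and whose operations are those of $Y$.
\end{paragr}

\begin{paragr}\label{par:equiv}
  Consider the sets $R$ of cells of positive dimension of $Y$ with the
  following property: together with any $n$-cell $u : x \to y$, the set $R$
  contains cells $\bar u : y \to x$, $\bar u \ast_{n-1} u \to 1_x$ and
  $u \ast_{n-1} \bar u \to 1_y$. A cell is \emph{reversible} if it lies in
  some such $R$. Clearly \oo-functors preserve reversible cells, and a
  reversible cell of $Y(x,y)$ is reversible in $Y$.

  An \oo-functor $f : X \to Y$ is an \emph{equivalence} when
  \begin{enumerate}
    \item each $0$-cell $y$ of $Y$ is the target of a reversible $1$-cell
      $f(x) \to y$;
    \item given parallel cells $x, x'$ of $X$, each cell
      $v : f(x) \to f(x')$ is the target of a reversible cell $f(u) \to v$
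      for some $u : x \to x'$.
  \end{enumerate}
\end{paragr}

\begin{theorem}[Lafont--M\'etayer--Worytkiewicz]\label{thm:folk}
  The equivalences are the weak equivalences of a model structure on
  $\ooCat$ with generating cofibrations $i_n$, $n \ge 0$. For $n \ge 1$, the
  folding map $\bDn{n} \to \Dn{n-1}$ has a factorization
  \[ \bDn{n} \xrightarrow{k_n} \J_n \xrightarrow{q_n} \Dn{n-1} \]
  into a cofibration and a trivial fibration, such that the restrictions
  $j_n : \Dn{n-1} \to \J_n$ of the $k_n$ to the source disk are generating
  trivial cofibrations. Every object is fibrant, and equivalences are closed
  under transfinite composition.
\end{theorem}

\begin{proof}
  See \cite[Theorem~4.39, Proposition~5.1 and Lemma~4.12]{Folk}.
\end{proof}

\begin{paragr}\label{par:J}
  Note that $q_n j_n$ is the identity. We put $\J = \J_1$ and call $0$ and
  $1$ the $0$-cells of $\J$ picked out by $k_1$. Since $\J \to \Dn{0}$ is a
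  trivial fibration, there is a cell from any cell of $\J$ to any parallel
  one. The set of all cells of positive dimension thus has the property of
  paragraph~\ref{par:equiv}. In particular, \emph{$\J$ contains a reversible
  $1$-cell $0 \to 1$}.
\end{paragr}

\begin{paragr}\label{par:op}
  Reversing the cells of odd dimension defines an involution
  $X \mapsto X^\op$ of $\ooCat$. It preserves each $i_n$ up to isomorphism.
  It also preserves reversible cells and equivalences, since any reversible
  cell comes with a reversible cell in the opposite direction. Hence it
  preserves the folk model structure.
\end{paragr}

\begin{paragr}\label{par:monoidal}
  A model category with a monoidal structure $\otimes$ is \emph{monoidal} if
  it satisfies two axioms. The \emph{pushout-product axiom} asks that
  $i \boxprod j$ be a cofibration when $i$ and $j$ are, and a trivial one
  when in addition $i$ or $j$ is trivial. The \emph{unit axiom} asks that
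  $p \otimes A$ and $A \otimes p$ be weak equivalences when $A$ is cofibrant
  and $p$ is a cofibrant replacement of the unit.

  Suppose that $\otimes$ is biclosed. Then each of the three cases of the
  first axiom may be tested on generating (trivial) cofibrations
  \cite[Lemma~4.2.4]{Hovey}. If moreover the unit is cofibrant, the first
  axiom implies the second by Ken Brown's lemma, as ${-} \otimes A$ and
  $A \otimes {-}$ are then left Quillen functors.
\end{paragr}

\section{Preliminaries on Steiner complexes}\label{sec:Steiner}

We next recall the part of Steiner's theory \cite{Steiner} through which the
Gray tensor product is defined.

\begin{paragr}
  By a \emph{complex} we mean an augmented chain complex $(K, d, e)$ of free
  abelian groups in nonnegative degrees, with a finite graded basis $B_K$.
  We write $|x|$ for the degree of $x$ and put $e(x) = 0$ when $|x| > 0$. A
  chain is \emph{positive} if its coordinates are nonnegative. Morphisms are
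  chain maps preserving the augmentation and positive chains.

  The \oo-category $\nu(K)$ has as $n$-cells the tables
  $(x_k^-, x_k^+)_{k \ge 0}$ of positive chains $x_k^\pm \in K_k$, zero for
  $k > n$, such that
  \[
    d x_{k+1}^\pm = x_k^+ - x_k^-
    \quad\text{and}\quad e(x_0^\pm) = 1.
  \]
  A cell and its identity have the same table. The $k$-source (resp.\
  $k$-target) of $x$ agrees with $x$ in degrees less than $k$ and has both
  entries equal to $x_k^-$ (resp.\ $x_k^+$) in degree $k$. The composite of
  $x$ and $y$ along a $k$-cell $z$ is $x - z + y$.
\end{paragr}

\begin{paragr}\label{par:atom}
  Let $b \in B_K$. There is a unique table $\atom{b} = (b_k^-, b_k^+)$ of
  positive chains, zero in degrees above $|b|$, such that $b_{|b|}^\pm = b$
  and, for $k < |b|$,
  \[
    d b_{k+1}^\pm = b_k^+ - b_k^-,
    \qquad \text{$b_k^-$ and $b_k^+$ have disjoint supports.}
  \]
  It is called the \emph{atom} of $b$. One says that $K$ is a \emph{strong
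  Steiner complex} if all its atoms are cells of $\nu(K)$ and if $B_K$ has a
  partial order in which each $b$ of degree $k+1$ lies above the support of
  $b_k^-$ and below that of $b_k^+$. Let $\St$ be the category of these
  complexes.

  A \emph{subcomplex} will always be spanned by a part of the basis. A
  subcomplex of an object $K$ of $\St$ is in $\St$, and its atoms are atoms
  of $K$.

  Let $G_n$ be the object of $\St$ whose basis consists of an element $g$ of
  degree $n$ and of elements $g_k^\pm$ of degree $k$, for $k < n$, each
  basis element of degree $k+1$ having boundary $g_k^+ - g_k^-$. The entries
  of $\atom{g}$ in degrees $k < n$ are the $g_k^\pm$. Removing $g$ gives a
  subcomplex $\partial G_n$, and $\nu$ sends $\partial G_n \subset G_n$
  to~$i_n$.
\end{paragr}

\begin{paragr}
  The tensor product $K \otimes L$ has basis the $a \otimes b$, for
  $a \in B_K$ and $b \in B_L$, with
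  $d(x \otimes y) = dx \otimes y + (-1)^{|x|} x \otimes dy$ and
  $e(x \otimes y) = e(x)e(y)$. Its unit is $G_0 = \Z$.

  We write $X_{\le n}$ for the sub-\oo-category of $X$ formed by the cells
  of dimension at most $n$ and their identities, with
  $X_{\le -1} = \emptyset$. To \emph{attach} $n$-cells is to form a pushout
  of a sum of copies of $i_n$.
\end{paragr}

\begin{theorem}[Steiner]\label{thm:Steiner}\leavevmode
  \begin{enumerate}
    \item The functor $\nu : \St \to \ooCat$ is fully faithful and dense.
    \item For $K$ in $\St$ and $n \ge 0$, one obtains $\nu(K)_{\le n}$ from
      $\nu(K)_{\le n-1}$ by attaching the atoms of the basis elements of
      degree $n$.
    \item The category $\St$ is closed under tensor product, and atoms are
      given by
      \begin{equation}\label{eq:atom}
        (a \otimes b)_k^\e
        = \sum_{p=0}^{k} a_p^\e \otimes b_{k-p}^{(-1)^p\e}
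        \qquad (\e = \pm).
      \end{equation}
  \end{enumerate}
\end{theorem}

\begin{proof}
  See \cite[Proposition~3.7, Theorems~5.6, 6.1 and~7.1, and
  Example~3.10]{Steiner}.
\end{proof}

\begin{theorem}[Steiner, Ara--Maltsiniotis]\label{thm:tensor}
  There is an essentially unique biclosed monoidal structure $\otimes$ on
  $\ooCat$ for which $\nu : (\St, \otimes) \to \ooCat$ is strong monoidal.
  It comes with natural isomorphisms
  $(X \otimes Y)^\op \simeq Y^\op \otimes X^\op$.
\end{theorem}

\begin{proof}
  See \cite[Theorem~A.15 and Proposition~A.22]{AM}.
\end{proof}

\begin{paragr}
  This is the \emph{Gray tensor product}. The right adjoints of
  ${-} \otimes X$ and $X \otimes {-}$ are written $\HomOpLax(X, {-})$ and
  $\HomLax(X, {-})$. The unit $\Dn{0}$ is terminal, so $A \otimes X$ has a
  projection to each factor. We write $\pi : A \otimes X \to X$ for the
  second one.
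\end{paragr}

\section{Pushouts of complexes and cofibrations}\label{sec:cof}

In this section we give a condition under which $\nu$ sends a square of
complexes to a pushout. It will serve three times: for cofibrations, for hom
\oo-categories and for the join. We first put Steiner's theorem in relative
form.

\begin{lemma}\label{lem:attach}
  Let $K$ be in $\St$ and let $K'$ be a subcomplex. For $n \ge -1$, put
  \[ P_n = \nu(K') \amalg_{\nu(K')_{\le n}} \nu(K)_{\le n}, \]
  so that $P_{-1} = \nu(K')$ and $P_n = \nu(K)$ for large $n$. Then, for
  $n \ge 0$, one obtains $P_n$ from $P_{n-1}$ by attaching the atoms of the
  elements of degree $n$ of $B_K \setminus B_{K'}$. In particular,
  $\nu(K') \to \nu(K)$ is a cofibration.
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:Steiner}(\emph{b}) for $K'$, attaching to
  $\nu(K)_{\le n-1}$ the $n$-dimensional atoms of $K'$ yields
  $M = \nu(K')_{\le n} \amalg_{\nu(K')_{\le n-1}} \nu(K)_{\le n-1}$. By the
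  same result for $K$, attaching the remaining ones to $M$ yields
  $\nu(K)_{\le n}$. Finally, $P_{n-1} \to P_n$ is the pushout of
  $M \to \nu(K)_{\le n}$ along
  $M \to \nu(K') \amalg_{\nu(K')_{\le n}} M = P_{n-1}$.
\end{proof}

\begin{proposition}\label{prop:pushout}
  Let $f : K \to L$ be a morphism of $\St$ sending a subcomplex $K'$ into a
  subcomplex $L'$. Assume that
  \begin{enumerate}
    \item $f$ restricts to a bijection
      $B_K \setminus B_{K'} \to B_L \setminus B_{L'}$;
    \item $f(b_k^-)$ and $f(b_k^+)$ have disjoint supports, for all
      $b \in B_K \setminus B_{K'}$ and $k < |b|$.
  \end{enumerate}
  Then $\nu(K) \amalg_{\nu(K')} \nu(L') \to \nu(L)$ is an isomorphism.
\end{proposition}

\begin{proof}
  By the definition of atoms, $\nu(f)$ sends $\atom{b}$ to $\atom{f(b)}$ for
  $b \in B_K \setminus B_{K'}$. Let $P_n$ and $Q_n$ be the \oo-categories of
  the lemma for $K' \subset K$ and $L' \subset L$. In the diagram
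  \[
    \xymatrix@R=1.5pc{
      \coprod_b \bDn{n} \ar[r] \ar[d] & P_{n-1} \ar[r] \ar[d]
        & Q_{n-1} \ar[d] \\
      \coprod_b \Dn{n} \ar[r] & P_n \ar[r] & Q_n
    }
  \]
  where $b$ runs over the elements of degree $n$ of $B_K \setminus B_{K'}$,
  the left square and the outer rectangle are pushouts by the lemma. Hence
  so is the right square. Stacking these right squares for
  $n = 0, 1, \dots$ gives the result.
\end{proof}

\begin{proposition}\label{prop:cof}
  If $i$ and $j$ are cofibrations, then so is $i \boxprod j$.
\end{proposition}

\begin{proof}
  We may assume that $i = i_m$ and $j = i_n$. Consider the subcomplexes
  $M = G_m \otimes \partial G_n$ and $N = \partial G_m \otimes G_n$ of
  $G_m \otimes G_n$. The source of $i_m \boxprod i_n$ is
  $\nu(M) \amalg_{\nu(M \cap N)} \nu(N)$. This is $\nu(M + N)$, by
  Proposition~\ref{prop:pushout} for the inclusion $M \to M + N$. By
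  Lemma~\ref{lem:attach}, $\nu(M + N) \to \nu(G_m \otimes G_n)$ is a
  cofibration.
\end{proof}

\section{Strong deformation retracts are equivalences}\label{sec:retract}

We now come to the observation made in the introduction. It depends on the
following description of hom \oo-categories.

\begin{proposition}\label{prop:fiber}
  Let $n \ge 1$ and let $x, y$ be parallel $(n-1)$-cells of an \oo-category
  $Y$. The fiber $F$ of
  \[ \HomOpLax(\Dn{n}, Y) \to \HomOpLax(\bDn{n}, Y) \]
  over the $0$-cell $\atom{x,y}$ is isomorphic to $Y(x,y)$, by an
  isomorphism sending each $0$-cell $\atom{v} : \Dn{n} \to Y$ to $v$.
\end{proposition}

\begin{proof}
  For $K$ in $\St$, let $SK$ be its $n$-fold suspension. This is the complex
  $\partial G_n \oplus \sigma K$, where $\sigma K$ is a copy of $K$ with
  degrees raised by $n$, and where
  \[
    d\sigma z = \sigma dz \quad\text{if $|z| > 0$},
    \qquad
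    d\sigma z = e(z)(g_{n-1}^+ - g_{n-1}^-) \quad\text{if $|z| = 0$}.
  \]
  With this differential, the formulas
  \[
    c(z \otimes g) = \sigma z,
    \qquad
    c(z \otimes w) = e(z)\,w \quad (w \in \partial G_n)
  \]
  define a morphism $c : K \otimes G_n \to SK$, natural in $K$. For
  $b \in B_K$, formula~\eqref{eq:atom} gives
  \[
    c\big((b \otimes g)_k^\e\big) =
    \begin{cases}
      g_k^\e & \text{if $k < n$,} \\
      \sigma b_{k-n}^\e & \text{if $k \ge n$.}
    \end{cases}
  \]
  For $k < |b| + n$, the two signs give disjoint supports. So this cell of
  $\nu(SK)$ is the atom of $\sigma b$. It follows that $SK$ is in $\St$:
  order its basis by
  $g_0^- < \dots < g_{n-1}^- < \sigma B_K < g_{n-1}^+ < \dots < g_0^+$,
  keeping the order of $B_K$ in the middle. Proposition~\ref{prop:pushout}
  now applies to $c$ and gives
  \[
    \nu(SK) \simeq
    (\nu(K) \otimes \Dn{n}) \amalg_{\nu(K) \otimes \bDn{n}} \bDn{n},
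  \]
  the pushout being taken along $\pi$. By adjunction, \oo-functors
  $\nu(K) \to F$ thus correspond to \oo-functors $\nu(SK) \to Y$ extending
  $\atom{x,y}$.

  Applying $\sigma$ to a table and placing the $n$ columns $(g_k^-, g_k^+)$
  in front of it defines an \oo-functor
  $\nu(K) \to \nu(SK)(\atom{g_{n-1}^-}, \atom{g_{n-1}^+})$. Composing with
  it, we get a map
  \[
    \Hom(\nu(K), F) \simeq \Hom_{\bDn{n}/}(\nu(SK), Y)
    \to \Hom(\nu(K), Y(x,y)),
  \]
  natural in $K$. By density, it comes from an \oo-functor $F \to Y(x,y)$.
  For $K = G_k$ we have $SK = G_{n+k}$, and the map is bijective by the
  definition of the $k$-cells of $Y(x,y)$. So $F \to Y(x,y)$ is an
  isomorphism, and the case $k = 0$ gives its effect on $0$-cells.
\end{proof}

\begin{paragr}\label{par:sdr}
  An \oo-functor $i : X \to Y$ is a \emph{strong deformation retract} if
  there are \oo-functors $q : Y \to X$ and $h : \J \otimes Y \to Y$ such
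  that
  \[
    qi = 1_X, \qquad h_0 = iq, \qquad h_1 = 1_Y, \qquad
    h \circ (\J \otimes i) = i\pi,
  \]
  where $h_0$ and $h_1$ are the restrictions of $h$ along
  $\atom{0} \otimes Y$ and $\atom{1} \otimes Y$. In that case
  \emph{$i \otimes Z$ is a strong deformation retract for every $Z$}, as
  witnessed by $q \otimes Z$ and $h \otimes Z$.
\end{paragr}

\begin{proposition}\label{prop:sdr}
  Every strong deformation retract is an equivalence.
\end{proposition}

\begin{proof}
  Let $i$, $q$ and $h$ be as above, and recall that $\J$ contains a
  reversible $1$-cell $0 \to 1$. If $y$ is a $0$-cell of $Y$, then
  $h \circ (\J \otimes \atom{y}) : \J \to Y$ sends it to a reversible
  $1$-cell $i(qy) \to y$.

  Now let $x, x'$ be parallel $(n-1)$-cells of $X$ and let
  $v : ix \to ix'$. Then $qv$ goes from $x$ to $x'$. Since
  $h \circ (\J \otimes i) = i\pi$, the \oo-functor
  \[ h \circ (\J \otimes \atom{v}) : \J \otimes \Dn{n} \to Y \]
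  restricts to $\atom{ix, ix'} \circ \pi$ on $\J \otimes \bDn{n}$. Its
  transpose therefore lands in the fiber of Proposition~\ref{prop:fiber}. We
  obtain an \oo-functor $\J \to Y(ix, ix')$ sending $0$ to $i(qv)$ and $1$
  to $v$, hence a reversible cell $i(qv) \to v$.
\end{proof}

\section{The folk model structure is monoidal for the Gray tensor product}
\label{sec:Gray}

To conclude for the tensor product, we only have to apply the previous
section to the generating trivial cofibrations.

\begin{lemma}\label{lem:gen}
  For $n \ge 1$ and any \oo-category $Z$, the \oo-functor $j_n \otimes Z$ is
  a strong deformation retract, and hence an equivalence.
\end{lemma}

\begin{proof}
  Write $j : X \to Y$ for $j_n$ and $q$ for $q_n$. As $qj = 1_X$, we have a
  commutative square
  \[
    \xymatrix@C=5pc{
      \J \otimes X \amalg_{\bDn{1} \otimes X} \bDn{1} \otimes Y
        \ar[d]_{k_1 \boxprod j} \ar[r]^-{(j\pi,\,(jq,\,1_Y))}
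        & Y \ar[d]^q \\
      \J \otimes Y \ar[r]_-{q\pi} \ar@{.>}[ur]_h & X
    }
  \]
  Its left side is a cofibration by Proposition~\ref{prop:cof} and its right
  side is a trivial fibration. A lift $h$ makes $j$ a strong deformation
  retract. We conclude by paragraph~\ref{par:sdr} and
  Proposition~\ref{prop:sdr}.
\end{proof}

\begin{theorem}\label{thm:Gray}
  With the Gray tensor product and the folk model structure, $\ooCat$ is a
  monoidal model category.
\end{theorem}

\begin{proof}
  The unit $\Dn{0}$ is cofibrant. By paragraph~\ref{par:monoidal} and
  Proposition~\ref{prop:cof}, it is enough to show that the pushout-product
  of a trivial cofibration and a cofibration, in either order, is trivial.
  The involution $X \mapsto X^\op$ exchanges the two orders
  (paragraph~\ref{par:op} and Theorem~\ref{thm:tensor}). We are thus reduced
  to $j \boxprod i_m$, where $j : X \to Y$ is one of the $j_n$.

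  Consider the factorization
  \[
    X \otimes \Dn{m} \longrightarrow
    Y \otimes \bDn{m} \amalg_{X \otimes \bDn{m}} X \otimes \Dn{m}
    \xrightarrow{\;j \boxprod i_m\;} Y \otimes \Dn{m}
  \]
  of $j \otimes \Dn{m}$. The first arrow is a pushout of
  $j \otimes \bDn{m} = j \boxprod (\emptyset \to \bDn{m})$. The latter is a
  cofibration, since $\bDn{m}$ is cofibrant, and an equivalence by the
  lemma. So the first arrow is a trivial cofibration. The composite is an
  equivalence, again by the lemma. Hence $j \boxprod i_m$ is an equivalence.
\end{proof}

\section{The folk model structure is monoidal for the join}\label{sec:join}

We will express the join in terms of the tensor product, and read off the
result from Theorem~\ref{thm:Gray}. Let us first recall its definition.

\begin{paragr}
  The join $K \join L$ of two complexes contains $K \oplus L$ as a
  subcomplex. Its other basis elements are the $a \join b$, for $a \in B_K$
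  and $b \in B_L$, of degree $|a| + 1 + |b|$. Extending the symbol $\join$
  bilinearly, one sets
  \[ d(x \join y) = dx \join y + (-1)^{|x|+1} x \join dy, \]
  where $dx \join y$ stands for $e(x)y \in L$ if $|x| = 0$, and
  $x \join dy$ stands for $e(y)x \in K$ if $|y| = 0$.
\end{paragr}

\begin{theorem}[Ara--Maltsiniotis]\label{thm:defjoin}
  The join is a monoidal structure on $\St$. There is an essentially unique
  monoidal structure $\join$ on $\ooCat$ which preserves connected colimits
  in each variable and for which $\nu : (\St, \join) \to \ooCat$ is strong
  monoidal. Its unit is~$\emptyset$.
\end{theorem}

\begin{proof}
  See \cite[Corollary~6.21 and Theorem~6.29]{AM}.
\end{proof}

\begin{proposition}\label{prop:join}
  There is a pushout square, natural in the \oo-categories $X$ and~$Y$,
  \[
    \xymatrix@R=1.5pc{
      X \otimes \bDn{1} \otimes Y \ar[r] \ar[d]_{X \otimes i_1 \otimes Y}
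        & X \amalg Y \ar[d] \\
      X \otimes \Dn{1} \otimes Y \ar[r] & X \join Y
    }
  \]
\end{proposition}

\begin{proof}
  All four corners preserve connected colimits in each variable. By density,
  an \oo-category is canonically the colimit of the $\nu(K)$ mapping to it,
  and this colimit is connected because the zero complex is initial in
  $\St$. It is therefore enough to construct the pushout square for
  $X = \nu(K)$ and $Y = \nu(L)$, naturally in $K$ and $L$.

  Define $c : K \otimes G_1 \otimes L \to K \join L$ by
  \[
    c(x \otimes g \otimes y) = x \join y, \quad
    c(x \otimes g_0^- \otimes y) = e(y)x, \quad
    c(x \otimes g_0^+ \otimes y) = e(x)y.
  \]
  This is a morphism, since it sends
  \[
    d(x \otimes g \otimes y) =
    (dx \otimes g + (-1)^{|x|} x \otimes g_0^+) \otimes y
    + (-1)^{|x|+1} x \otimes (g \otimes dy + g_0^- \otimes y)
  \]
  to $d(x \join y)$. We apply Proposition~\ref{prop:pushout} to $c$ and the
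  subcomplexes $K \otimes \partial G_1 \otimes L$ and $K \oplus L$.
  Condition (\emph{a}) is clear.

  For condition (\emph{b}), fix $k < |a| + 1 + |b|$ and consider the images
  of the two chains $(a \otimes g \otimes b)_k^\e$. They share no basis
  element $a' \join b'$, because such an element can only come from
  $a' \otimes g \otimes b'$. By~\eqref{eq:atom}, the terms of
  $(a \otimes g \otimes b)_k^\e$ lying in
  $K \otimes \partial G_1 \otimes L$ are the
  \[
    a_p^\e \otimes g_0^\eta \otimes b_{k-p}^\eta,
    \qquad 0 \le p \le k, \quad \eta = (-1)^p\e.
  \]
  Such a term contributes to $K$ only if $\eta = -$ and $p = k$, and to $L$
  only if $\eta = +$ and $p = 0$. Either condition determines $\e$. So each
  of $B_K$ and $B_L$ meets at most one of the two supports, which proves
  (\emph{b}).

  Finally, $\nu(K \oplus L) = \nu(K) \amalg \nu(L)$, by
  Proposition~\ref{prop:pushout} for $K \to K \oplus L$ and the subcomplexes
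  $0$ and $L$.
\end{proof}

\begin{corollary}\label{cor:join}
  For any \oo-functors $i : X \to Y$ and $j : Z \to T$, the pushout-product
  $i \boxjoin j$ for the join is a pushout of $i \boxprod i_1 \boxprod j$.
\end{corollary}

\begin{proof}
  Let $A_0 \to A_1$, $B_0 \to B_1$ and $C_0 \to C_1$ be the pushout-products
  of $i$ and $j$ for the functors ${-} \otimes \bDn{1} \otimes {-}$,
  ${-} \otimes \Dn{1} \otimes {-}$ and ${-} \amalg {-}$, respectively. By
  the proposition, $i \boxjoin j$ is the map
  $B_0 \amalg_{A_0} C_0 \to B_1 \amalg_{A_1} C_1$. But $C_0 \to C_1$ is an
  isomorphism, both sides being $Y \amalg T$. So $i \boxjoin j$ is obtained
  by applying ${-} \amalg_{A_1} C_1$ to $B_0 \amalg_{A_0} A_1 \to B_1$, and
  the latter map is $i \boxprod i_1 \boxprod j$.
\end{proof}

\begin{theorem}\label{thm:join}
  With the join and the folk model structure, $\ooCat$ is a monoidal model
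  category.
\end{theorem}

\begin{proof}
  The pushout-product axiom follows from the corollary and
  Theorem~\ref{thm:Gray}. The unit axiom holds because any \oo-functor with
  target $\emptyset$ is an isomorphism.
\end{proof}

\section{Supplements on \texorpdfstring{$(m,n)$}{(m,n)}-categories and the
monoid axiom}\label{sec:mn}

The theorem of the introduction is now proved. In this last section we
extend it to $(m,n)$-categories, for fixed $0 \le n \le m \le \omega$.

\begin{paragr}
  An \emph{$(m,n)$-category} is an \oo-category whose cells of dimension
  greater than $n$ are strictly invertible and whose cells of dimension
  greater than $m$ are identities. These form a reflective subcategory
  $\mnCat$ of $\ooCat$, stable under filtered colimits and under
  $X \mapsto X^\op$. In particular, it is locally presentable. We write $r$
  for the reflection.
\end{paragr}

Our first aim is to show that internal homs preserve $(m,n)$-categories.

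\begin{lemma}\label{lem:fib}
  Let $f : E \to B$ be a fibration. If the $1$-cells of $B$ and of all the
  fibers of $f$ are invertible (resp.\ are identities), then the same is
  true of the $1$-cells of $E$.
\end{lemma}

\begin{proof}
  The case of identities is obvious. For the other one, let $\mathrm{I}$ be
  the groupoid generated by an isomorphism $0 \to 1$. As
  $\mathrm{I} \to \Dn{0}$ is a trivial fibration, there is an \oo-functor
  $\J \to \mathrm{I}$ preserving $0$ and $1$. Given a $1$-cell $u : x \to y$
  of $E$, let $\mathrm{I} \to B$ send $0 \to 1$ to $f(u)^{-1}$. Since $j_1$
  is a trivial cofibration, $\J \to \mathrm{I} \to B$ lifts to an
  \oo-functor $\J \to E$ sending $0$ to $y$. This gives a $1$-cell $v$ with
  source $y$ lying over $f(u)^{-1}$. The composite $v \ast_0 u$ belongs to a
  fiber, so it is invertible. Thus every $1$-cell of $E$ has a left inverse,
  which implies that all of them are invertible.
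\end{proof}

\begin{proposition}\label{prop:hom}
  Let $Y$ be an $(m,n)$-category. Then so are $\HomOpLax(X,Y)$ and
  $\HomLax(X,Y)$, for every \oo-category $X$.
\end{proposition}

\begin{proof}
  By duality it is enough to treat $H(X) = \HomOpLax(X,Y)$. The functor $H$
  sends colimits to limits, so we may assume that $X = \nu(K)$ with $K$ in
  $\St$. It also sends cofibrations to fibrations, by Theorem~\ref{thm:Gray}
  and the fibrancy of $Y$.

  Let $k \ge 0$. We have
  $\HomOpLax(A, H(X)) \simeq H(A \otimes X)$, naturally in $A$. By
  Proposition~\ref{prop:fiber}, the fibers of
  \[ H(\Dn{k} \otimes X) \to H(\bDn{k} \otimes X) \]
  are therefore the hom \oo-categories of $H(X)$ between parallel
  $(k-1)$-cells (for $k = 0$, the only fiber is $H(X)$). We must show that
  the $1$-cells of such a fiber $F$ are invertible if $k \ge n$, and are
  identities if $k \ge m$.

  By Lemma~\ref{lem:attach}, $\bDn{k} \otimes X \to \Dn{k} \otimes X$ is a
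  finite composite of pushouts of maps $i_l$ with $l \ge k$. Hence
  $F \to \Dn{0}$ is a finite composite of pullbacks of fibrations $H(i_l)$
  with $l \ge k$. By Proposition~\ref{prop:fiber} again, the fibers of
  $H(i_l)$ are hom \oo-categories of $Y$ (or $Y$ itself if $l = 0$), and
  their $1$-cells are $(l+1)$-cells of $Y$. These are invertible if
  $k \ge n$ and are identities if $k \ge m$. We conclude by applying
  Lemma~\ref{lem:fib} repeatedly.
\end{proof}

\begin{paragr}\label{par:Day}
  An \oo-functor $f$ is inverted by $r$ exactly when $\Hom(f, Y)$ is
  bijective for all $(m,n)$-categories $Y$. By Proposition~\ref{prop:hom},
  such \oo-functors are stable under tensoring with an object on either
  side. By Proposition~\ref{prop:join}, and since $r$ preserves colimits,
  they are then also stable under joining with an object on either side. As
  in Day's reflection theorem \cite{Day}, both monoidal structures thus
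  descend to the localization $\mnCat$: the products
  \[
    X \otimes_r Y = r(X \otimes Y)
    \quad\text{and}\quad
    X \join_r Y = r(X \join Y)
  \]
  are monoidal structures for which $r$ is strong monoidal. The first is
  biclosed, with the same internal homs as $\otimes$.

  Applying $r$ to the square of Proposition~\ref{prop:join} gives the same
  pushout square in $\mnCat$, for $\otimes_r$, $\join_r$ and $r(i_1)$. So
  Corollary~\ref{cor:join} also holds in $\mnCat$, with $r(i_1)$ in place
  of $i_1$.
\end{paragr}

\begin{lemma}\label{lem:cell}
  Let $\mathcal{A}$ be the class of retracts of transfinite composites of
  pushouts, in $\mnCat$, of maps $r(j_l \otimes Z)$, where $l \ge 1$ and $Z$
  is any \oo-category. Then $\mathcal{A}$ consists of equivalences.
\end{lemma}

\begin{proof}
  Strong deformation retracts are stable under pushout in $\ooCat$. Indeed,
  $\J \otimes {-}$ preserves pushouts, so one can extend $q$ by the identity
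  and $h$ by the projection. They are also preserved by $r$. Indeed, the map
  \[
    \theta : A \otimes r(Y) \to r(A \otimes r(Y)) \simeq r(A \otimes Y)
  \]
  is natural in $A$ and $Y$ and is the identity for $A = \Dn{0}$; so if
  $(q, h)$ satisfies the equations of paragraph~\ref{par:sdr} for $i$, then
  $(r(q), r(h)\theta)$ satisfies them for $r(i)$.

  A pushout of $r(j_l \otimes Z)$ in $\mnCat$ is the image under $r$ of a
  pushout of $j_l \otimes Z$ in $\ooCat$. By Lemma~\ref{lem:gen}, it is thus
  a strong deformation retract, and hence an equivalence. Finally,
  transfinite composites in $\mnCat$ are computed in $\ooCat$, where
  equivalences are closed under transfinite composition and retracts.
\end{proof}

\begin{theorem}\label{thm:mn}\leavevmode
  \begin{enumerate}
    \item The category $\mnCat$ has a model structure, cofibrantly generated
      by the $r(i_l)$ and the $r(j_l)$, whose weak equivalences are the
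      equivalences.
    \item This model structure is monoidal for $\otimes_r$ and for
      $\join_r$.
    \item Let $\odot$ be either of these products. A transfinite composite
      of pushouts of maps $j \odot Z$, with $j$ a trivial cofibration and
      $Z$ any object, is an equivalence. The same holds for the maps
      $Z \odot j$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assertion (\emph{a}) goes back to \cite{Folk} and \cite{AraMet}. Since
  $\mnCat$ is locally presentable, Kan's transfer theorem
  \cite[Theorem~11.3.2]{Hirschhorn} reduces it to the fact that transfinite
  composites of pushouts of the $r(j_l)$ are equivalences, and this is
  contained in the lemma.

  The left Quillen functor $r$ is strong monoidal, so the pushout-product of
  $r(i)$ and $r(j)$ for $\otimes_r$ is $r(i \boxprod j)$. By
  paragraph~\ref{par:monoidal} and Theorem~\ref{thm:Gray}, this proves
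  (\emph{b}) for $\otimes_r$. The case of $\join_r$ follows as in
  Theorem~\ref{thm:join}, by paragraph~\ref{par:Day}.

  Let us prove (\emph{c}). The class $\mathcal{A}$ is closed under pushouts,
  transfinite composites and retracts, by the small object argument applied
  to the set of maps $r(j_l \otimes Z)$ involved in a given diagram. As
  ${-} \otimes_r Z$ preserves colimits, $\mathcal{A}$ contains
  $j \otimes_r Z$ for every trivial cofibration $j$. Next, $j \join_r Z$ is
  a pushout of $j$ followed by the pushout-product of $j$ and
  $\emptyset \to Z$ for $\join_r$. By paragraph~\ref{par:Day}, the latter is
  a pushout of $j' \otimes_r Z$, where $j'$ is the pushout-product of $j$
  and $r(i_1)$ for $\otimes_r$. This $j'$ is a trivial cofibration by
  (\emph{b}), so $j \join_r Z$ is in $\mathcal{A}$ as well. In the same way,
  $Z \otimes_r j$ and $Z \join_r j$ belong to the image of $\mathcal{A}$
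  under $X \mapsto X^\op$. The lemma and paragraph~\ref{par:op} end the
  proof.
\end{proof}

\end{document}
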